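\documentclass[a4paper,11pt,leqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Art}{Art}

\title{Fibrators and Decompositions into Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
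\maketitle

\begin{abstract}
We answer three questions of Daverman about upper semicontinuous decompositions into closed manifolds. Using sheaf cohomology on the quotient, we prove that there are closed manifolds which are fibrators in every codimension. A closed hyperbolic manifold of dimension at least three with solvable isometry group has this property exactly when it is not a homology sphere. We also show that orientable surfaces of genus at least four are not fibrators in codimension seven, and that $\R^{10}$ decomposes into closed connected $5$-manifolds.
\end{abstract}

\section{Introduction}

Following Daverman \cite{Dav89}, a closed connected $n$-manifold $N$ is a \emph{codimension-$k$ fibrator} if every proper surjection from an $(n+k)$-manifold onto a finite-dimensional space, with all fibers of the shape of $N$, is an approximate fibration. Put loosely, copies of a fibrator which fill a manifold cannot degenerate, so that the lifting property of Coram and Duvall \cite{CD} can be read off from the individual fibers. The definitions are spelled out in Section~\ref{sec:recall}.

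Fibrators are plentiful in low codimension. Surfaces of nonzero Euler characteristic and many aspherical manifolds are codimension-$2$ fibrators \cite{Dav89,Dav93}. On the other hand, tori fail in codimension $2$, while homology $n$-spheres and $\R P^n$ fail in codimension $n+1$ \cite{Dav89,Dav99}. Results valid in all codimensions have been obtained for piecewise linear maps, where one can argue by induction on links. For instance, orientable surfaces of genus at least two are fibrators in every codimension for PL maps defined on orientable manifolds \cite{Dav92}; see \cite{Dav95,Vas} for many further examples. A continuous map has no links, and its degenerate fibers may form a wild set. To our knowledge, no manifold of positive dimension was known to be a fibrator in every codimension.

Daverman's problem list \cite{Dav90} contains the following questions; the survey \cite{Dav86} gives their background.
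\begin{enumerate}[(Q1)]
\item Does every closed manifold $N$ fail to be a fibrator in some codimension? What if $N$ is hyperbolic?
\item Does some surface of negative Euler characteristic fail?
\item Does $\R^{n+k}$ ever have an upper semicontinuous decomposition into closed $n$-manifolds with $n>0$?
\end{enumerate}

Our approach to (Q1) has a parallel in work of Kremer and Volpe \cite{KV}, whose criterion we use in Proposition~\ref{prop:regular}. They regard the shapes of the fibers of a proper map $p$ as a single sheaf-theoretic object over the base, the relative shape $p_*p^*$, and recognize approximate fibrations by its local constancy. This object is computed fiberwise, and it can be restricted to any closed subset of the base, however wild. We restrict its linear version to the set where local constancy fails. The resulting localization sequence takes the place of the links of the PL theory.

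Our first result is an obstruction to degeneration which does not depend on the codimension. Call a group $\pi$ \emph{rigid} if every endomorphism with image of finite index is an automorphism, $\Out(\pi)$ is finite, and every nontrivial normal subgroup has trivial centralizer. We identify a rigid group with its group of inner automorphisms.

\begin{theorem}\label{thm:A}
Let $N$ be a closed aspherical manifold of dimension $n\geq2$ with rigid fundamental group $\pi$. Suppose that $N$ fails to be a fibrator in some codimension. Then there is a perfect group $G$ with $\pi\leq G\leq\Aut(\pi)$ such that $H_j(\pi;\Z)\to H_j(G;\Z)$ is zero for $0<j<n$.
\end{theorem}

The hypothesis on $\pi$ holds when $N$ is negatively curved and $n\geq3$. No orientability is assumed, of $N$ or of the ambient manifold. We obtain a negative answer to the first part of (Q1).

\begin{corollary}\label{cor:A}
Let $N$ be a closed negatively curved manifold of dimension $n\geq3$.
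\begin{enumerate}[(1)]
\item If $\Out(\pi_1N)$ is solvable, then $N$ is a fibrator in every codimension if and only if it is not an integral homology sphere.
\item If $N$ is complex hyperbolic, then it is a fibrator in every codimension.
\end{enumerate}
For each $n\geq 3$, infinitely many closed real hyperbolic $n$-manifolds are fibrators in every codimension.
\end{corollary}

A concrete example is the Weeks manifold, whose isometry group has order $12$ and whose first homology is $(\Z/5)^2$.

The group $G$ in Theorem~\ref{thm:A} is a local monodromy group. Our other two results show that large monodromy can hide the homology of the fibers from the total space. They answer (Q2) and (Q3) affirmatively.

\begin{theorem}\label{thm:B}
Let $g\geq4$ and $k\geq7$. There is a proper map from a $(k+2)$-manifold onto a finite-dimensional metrizable space which is not an approximate fibration, although all its fibers are homeomorphic to the closed orientable surface $\Sigma_g$.
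\end{theorem}

\begin{theorem}\label{thm:C}
Let $n\geq5$ and $k\geq5$. There is a smooth proper open surjection $\R^{n+k}\to\R^k$ each of whose fibers is homeomorphic to $T^n$ or to $S^2\times T^{n-2}$.
\end{theorem}

Theorem~\ref{thm:B} shows that Daverman's PL theorem for surfaces has no topological counterpart. Theorem~\ref{thm:C} contrasts with the theorem of Borel and Serre \cite{BS} that Euclidean space is not a fiber bundle with nontrivial compact fiber. We leave open whether solvability can be dropped from Corollary~\ref{cor:A}, and we do not claim that the numerical bounds in the last two theorems are optimal.

\section{Recollections on shapes, homology manifolds and surgery}\label{sec:recall}

This section fixes notation and states the main results that we quote. Manifolds are second countable and, unless stated otherwise, have no boundary. Homology is integral when no coefficients are shown, and cohomology is sheaf cohomology.

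\subsection{Relative shapes}

For a map $p\colon M\to B$ we write $M_V=p^{-1}(V)$ and $M_b=p^{-1}(b)$. A proper map is an \emph{approximate fibration} if, for every open cover of $B$, every homotopy lifting problem for $p$ has a solution whose projection is close to the given homotopy with respect to the cover. The \emph{relative shape} of $p$ gives an endofunctor $p_*p^*$ of the $\infty$-category of sheaves of spaces on $B$. The next theorem is proved in \cite[Section 4]{KV}; the equivalence of (1) and (3) goes back to \cite{HTW}.

\begin{theorem}\label{thm:KV}
For a proper map $p\colon M\to B$ of locally compact ANRs, the following are equivalent.
\begin{enumerate}[(1)]
\item $p$ is an approximate fibration;
\item $p_*p^*$ preserves locally constant sheaves;
\item for each open $V\subset B$, the space $M_V$ is the homotopy pullback of $V\to B\leftarrow M$.
\end{enumerate}
\end{theorem}

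We also use the linear version $Rp_*\mathcal L$, for a local system $\mathcal L$ on $M$. By proper base change its stalk at $b$ is $R\Gamma(M_b;\mathcal L)$.

\subsection{Maps with fibers of a given shape}

\begin{definition}
Let $N$ be a closed connected $n$-manifold, $n>0$. An \emph{$N$-like map of codimension $k$} is a proper surjection $p\colon M\to B$ from an $(n+k)$-manifold to a finite-dimensional metrizable space whose fibers all have the shape of $N$. If all such maps are approximate fibrations, $N$ is a \emph{codimension-$k$ fibrator}.
\end{definition}

The base of such a map is locally compact, locally connected and second countable. For $V\subset B$ open and $r\colon M_V\to N$ continuous, put
\[E(r)=\{b\in V: r|M_b\text{ is a shape equivalence}\}.\]
Every point of $B$ lies in some $E(r)$. Explicitly, $b\in E(r)$ means the following. For each neighborhood $V'\subset V$ of $b$ there are a map $s\colon N\to M_{V'}$ and a smaller neighborhood $V''$ such that
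\begin{equation}\label{eq:shape}
rs\simeq\mathrm{id}_N,\qquad sr|M_{V''}\simeq(M_{V''}\hookrightarrow M_{V'}).
\end{equation}
In that case $r|M_b$ induces an isomorphism on cohomology with local coefficients from $N$. Moreover, any map to $N$ defined near $M_b$ is homotopic near $M_b$ to $gr$, for some self-map $g$ of $N$.

\begin{remark}\label{rmk:fail}
Suppose that $M$ is connected, and that $r\colon M\to N$ is a homeomorphism on one fiber and constant on another. Then $p$ is not an approximate fibration. Otherwise, approximate lifting along a path would deform the first fiber into a neighborhood of the second on which $r$ is null-homotopic.
\end{remark}

We need the following Vietoris theorem of Kozlowski \cite{Koz}, in which the map need not be proper.

\begin{theorem}\label{thm:Koz}
Let $f\colon T\to Y$ be a surjective map to a metrizable space. Suppose that every neighborhood $V$ of any point contains a neighborhood $V'$ of that point with $f^{-1}V'\to f^{-1}V$ null-homotopic. Then $Y$ is locally $j$-connected for all $j$, and $f$ is a weak homotopy equivalence.
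\end{theorem}

\subsection{Homology manifolds}

This subsection and the next are used only for Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:recognition}
Let $Q$ be a connected, finite-dimensional, locally compact, separable metrizable space with an open subset homeomorphic to $\R^m$, where $m\geq5$. Assume that
\begin{enumerate}[(1)]
\item each point has a decreasing basis of open neighborhoods $Q_\nu$ for which the tower $H^*_c(Q_\nu)$ is pro-isomorphic to $\Z$, placed in degree $m$;
\item $Q$ is locally $1$-connected.
\end{enumerate}
Then $Q\times\R^2$ is a manifold.
\end{theorem}

\begin{proof}
By (1), $Q$ is a cohomologically locally connected homology $m$-manifold \cite[II.17, V.16]{Bre}. With (2) it is locally $j$-connected for all $j$ \cite{Hur}, hence an ANR. Since it has a manifold point, it is a cell-like image of a manifold \cite{Qui}. The product of such a space with $\R^2$ is a manifold, by theorems of Edwards and Daverman \cite[Section 26]{DavBook}.
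\end{proof}

\subsection{Homology surgery}

The next theorem is due to Cappell and Shaneson \cite[Section 2]{CS}. The description of the obstruction by chain complexes is Ranicki's \cite[Section 7.7]{Ran81}.

\begin{theorem}\label{thm:CS}
Let $X$ be a finite connected complex and $\Z[\pi_1X]\to\Lambda$ a surjection of rings with involution. Let $f\colon W_0\to X$ be a normal map from a closed oriented smooth manifold of odd dimension $m\geq5$, such that $f_*[W_0]$ gives Poincar\'e duality on $X$ over $\Lambda$. The kernel of $f$ over $\Lambda$ is a quadratic Poincar\'e complex, whose symmetrization is the summand of the symmetric complex of $W_0$ complementary to that of $X$. If its class in $L^h_m(\Lambda)$ vanishes, then $f$ is normally bordant to a map $W\to X$ which induces isomorphisms on $\pi_1$ and on $H_*(-;\Lambda)$.
\end{theorem}

\section{Fibrator theorems}

Throughout this section, $N$ is a closed aspherical $n$-manifold with fundamental group $\pi$, and $p\colon M\to B$ is an $N$-like map of codimension $k$. Given $r\colon M_V\to N$ and an open set $V'\subset V$, we write $\wt M_{V'}\to M_{V'}$ for the pullback of the universal cover of $N$ along $r$. We first describe the part of $B$ over which the relative shape is locally constant. Then we study how this part approaches its complement.

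\subsection{Regular points}

\begin{definition}
A point of $B$ is \emph{regular} if it lies in the interior of some $E(r)$, and \emph{irregular} otherwise.
\end{definition}

\begin{lemma}\label{lem:local}
Let $b\in E(r)$, and let $V'\subset V$ be a connected open neighborhood of $b$. Then $\wt M_{V'}$ is connected, and $\wt M_{V''}\to\wt M_{V'}$ is null-homotopic for all sufficiently small connected open neighborhoods $V''$ of $b$.
\end{lemma}

\begin{proof}
The space $M_{V'}$ is connected because $p$ is closed with connected fibers. By \eqref{eq:shape} its fundamental group maps onto $\pi$, which proves the first claim. By \eqref{eq:shape} again, $\wt M_{V''}\to M_{V'}$ factors up to homotopy through the contractible universal cover of $N$. Since $\wt M_{V''}$ is connected, a null-homotopy of this map lifts to a null-homotopy in $\wt M_{V'}$.
\end{proof}

\begin{proposition}\label{prop:regular}
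Let $U\subset B$ be an open set of regular points.
\begin{enumerate}[(1)]
\item $U$ is an ANR and $M_U\to U$ is an approximate fibration. Its homotopy fibers are equivalent to $N$, and do not change when $U$ is shrunk.
\item $H^i_c(U;\mathcal F)=0$ for every sheaf of abelian groups $\mathcal F$ and every $i>k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cover $U$ by open sets $V$ with maps $r\colon M_V\to N$ such that $E(r)=V$. By Lemma~\ref{lem:local} and Theorem~\ref{thm:Koz}, the finite-dimensional space $V$ is an ANR, and $\wt M_{V'}\to V'$ is a homotopy equivalence for each open $V'\subset V$. Hence $(p,r)\colon M_{V'}\to V'\times N$ is a homotopy equivalence. Over $V$, the functor $p_*p^*$ therefore sends the constant sheaf with value $K$ to the constant sheaf with value $\mathrm{Map}(N,K)$. Being an ANR and preserving locally constant sheaves are local conditions, so (1) follows from Theorem~\ref{thm:KV}.

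Cohomological dimension is also local \cite[II.16]{Bre}, so we may prove (2) over $V$. The cohomology $H^*(N;\Z\pi)$ is $\Z$ in degree $n$ and zero otherwise. Thus $Rp_*r^*\Z\pi\simeq\Z_V[-n]$, and the projection formula gives
\[H^i_c(V;\mathcal F)\cong H_c^{i+n}(M_V;p^*\mathcal F\otimes r^*\Z\pi).\]
The right-hand side vanishes when $i+n>\dim M$.
\end{proof}

Statements of this kind, as well as the Baire category argument in the next lemma, are classical in decomposition theory; compare \cite{DH,DS}.

\begin{lemma}\label{lem:baire}
Suppose that every surjective endomorphism of $\pi$ is bijective. Then $E(r)$ is closed in $V$ for each $r\colon M_V\to N$. If $B$ has irregular points, then $V$ and $r$ can be chosen so that the set of irregular points of $V$ is nonempty and contained in $E(r)$.
\end{lemma}

\begin{proof}
Let $b\in V$ lie in the closure of $E(r)$, and choose $r'$ with $b\in E(r')$. Over a neighborhood of $b$ we have $r\simeq gr'$. This neighborhood meets $E(r)$, so $g$ has a right homotopy inverse. Then $g$ is surjective on $\pi$, hence a homotopy equivalence, and $b\in E(r)$.

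The irregular points form a closed set $D$. There are only countably many homotopy classes of maps from a compact metrizable space to $N$. Using a countable basis of relatively compact open sets, we can therefore cover $D$ by countably many of the locally closed sets $E(r)$. By Baire's theorem, one of them contains a nonempty open subset of $D$. It remains to shrink $V$.
\end{proof}

\subsection{The localization sequence}

Fix $r\colon M_V\to N$, and put $\mathcal G=Rp_*r^*\Z\pi$ on $V$. The pullback of a generator of $H^n(N;\Z\pi)$ defines a morphism
\[u\colon\Z_V[-n]\longrightarrow\mathcal G.\]
It is invertible over $E(r)$, by proper base change. The next proposition needs no other information about that set.

\begin{proposition}\label{prop:injective}
Suppose that $C=E(r)$ is closed in $V$, that $U=V\smallsetminus C$ consists of regular points, and that $\wt M_V$ is orientable. If $u|_U$ factors through the truncation $\tau_{\leq d}\mathcal G|_U$, then
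\[H_j(\wt M_U)\longrightarrow H_j(\wt M_V)\]
is injective for $j<n-d$.
\end{proposition}

\begin{proof}
The morphism $u$ induces a commutative diagram with exact lower row
\[
\begin{array}{ccccc}
H_c^{i-n-1}(C;\Z)&\longrightarrow&H_c^{i-n}(U;\Z)&&\\
\downarrow{\scriptstyle\cong}&&\downarrow&&\\
H_c^{i-1}(C;\mathcal G)&\longrightarrow&H_c^i(U;\mathcal G)&\longrightarrow&H^i_c(V;\mathcal G).
\end{array}
\]
The second vertical arrow factors through $H^i_c(U;\tau_{\leq d}\mathcal G)$. This group vanishes for $i>k+d$ by Proposition~\ref{prop:regular}(2). For these $i$, the last horizontal arrow is therefore injective. Since $p$ is proper, that arrow is the map $H^i_c(\wt M_U)\to H^i_c(\wt M_V)$. Poincar\'e duality identifies it with the map in the statement, for $j=n+k-i$.
\end{proof}

\subsection{Aspherical fibrators}

We apply Proposition~\ref{prop:injective} twice. With $d=n-1$ it forces the fibers near a degeneration to map trivially to $N$. With $d=0$ it then forces their homology to die.

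\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $p$ be an $N$-like map which is not an approximate fibration. By Proposition~\ref{prop:regular} it has irregular points. Choose $r$ as in Lemma~\ref{lem:baire}, and an irregular point $b\in E(r)$. Let $V$ range over small connected open neighborhoods of $b$. By Lemma~\ref{lem:local}, $\wt M_V$ is connected. It is also orientable, because it includes null-homotopically as an open subset of a manifold. Put
\[U_V=V\smallsetminus E(r),\qquad P_V=M_{U_V},\qquad\wt P_V=\wt M_{U_V}.\]
The open set $U_V$ consists of regular points, and it is nonempty because $b$ is irregular.

Near a fiber over $U_V$ we have $r\simeq gr'$, where $r'$ is a shape equivalence on that fiber and $g$ is not a homotopy equivalence. By rigidity, $g_*\pi$ has infinite index in $\pi$. Thus $g$ lifts to a connected noncompact covering of $N$, whose $n$-th cohomology vanishes with all local coefficients. It follows that $\Z\to\mathcal H^n(\mathcal G)$ is zero on every stalk over $U_V$. So $u|_{U_V}$ factors through $\tau_{\leq n-1}\mathcal G$, and Proposition~\ref{prop:injective} shows that $\wt P_V$ is connected. In other words, $P_V$ is connected and $r_*\colon\pi_1P_V\to\pi$ is surjective.

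Proposition~\ref{prop:regular} gives a fiber sequence $N\to P_V\to U_V$. As $\pi$ has trivial center, we get an exact sequence
\[1\longrightarrow\pi'\longrightarrow\pi_1P_V\longrightarrow\pi_1U_V\longrightarrow1,\qquad\pi'\cong\pi.\]
Let $\Xi$ be the centralizer of $\pi'$ in $\pi_1P_V$. Since $\Out(\pi)$ is finite, $\Xi\pi'$ has finite index. The subgroup $r_*\pi'$ is normal in $\pi$ and is centralized by $r_*\Xi$. If it were nontrivial, then $r_*\Xi$ would be trivial, and $r_*\pi'$ would have finite index. This contradicts the previous paragraph. Hence $r_*\pi'=1$.

Because $N$ is aspherical, $r|P_V$ is now homotopic to $\bar rp$ for a map $\bar r\colon U_V\to N$. Therefore $u|_{U_V}$ factors through the unit $\bar r^*\Z\pi\to Rp_*p^*\bar r^*\Z\pi$, and so through $\tau_{\leq0}\mathcal G$. By Proposition~\ref{prop:injective}, $H_j(\wt P_V)\to H_j(\wt M_V)$ is injective for $j<n$. Together with Lemma~\ref{lem:local}, this shows that for each $V$ there is a smaller $V'$ such that
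\begin{equation}\label{eq:zero}
H_j(\wt P_{V'})\longrightarrow H_j(\wt P_V)\quad\text{is zero for }0<j<n.
\end{equation}

The group $\pi_1\wt P_V=\ker r_*$ contains $\pi'$. Let $G_V\leq\Aut(\pi')$ be its image under the conjugation action. Choose $V$ so that the finite index $[G_V:\pi']$ is minimal, and then choose $V'$ as in \eqref{eq:zero}. With a base point in $\wt P_{V'}$, we have $G_{V'}=G_V=:G$. Consider the maps
\[N\longrightarrow\wt P_{V'}\longrightarrow\wt P_V\longrightarrow BG,\]
the first of which lifts the inclusion of the homotopy fiber. The map $H_1(\wt P_{V'})\to H_1(G)$ is both surjective and zero, so $G$ is perfect. The whole composite induces the inclusion $\pi'\leq G$, and by \eqref{eq:zero} it is zero on $H_j$ for $0<j<n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
The group $\pi$ is torsion-free, one-ended and hyperbolic. Its endomorphisms with image of finite index are automorphisms by work of Sela; see \cite[Section 3]{BGHM}. The group $\Out(\pi)$ is finite by \cite[5.4.A]{Gro}. Centralizers of nontrivial elements are cyclic, and nontrivial normal subgroups are not. So $\pi$ is rigid.

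Suppose that $N$ fails to be a fibrator, and take $G$ from Theorem~\ref{thm:A}. If $\Out(\pi)$ is solvable, the perfect group $G/\pi$ is trivial. Then $H_j(N)=0$ for $0<j<n$, and $N$ is a homology sphere. If $N$ is complex hyperbolic, $G/\pi$ acts by isometries by Mostow rigidity. It preserves the K\"ahler class up to sign, and hence exactly, being perfect. This class then lies in the image of $H^2(G;\R)$, contradicting the vanishing of $H_2(\pi)\to H_2(G)$.

The converse in (1) is Daverman's example. For a homology sphere $N$ with open cone $cN$, the product $N\times cN$ is a manifold \cite{Can}. The map $N\times cN\to cN$, $(x,[y,t])\mapsto[x,t]$, has all fibers homeomorphic to $N$. Remark~\ref{rmk:fail} applies to the first projection.

Finally, by \cite{BL} there are infinitely many closed hyperbolic $n$-manifolds with isometry group $(\Z/2)^{n+2}$. By Smith theory this group does not act effectively on a homology $n$-sphere, so (1) applies.
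\end{proof}

\section{Decompositions with large monodromy}

Both constructions in this section use a monodromy group whose group ring surjects onto a product of matrix rings. This lets us prescribe the homology of the base with several coefficient systems independently. The facts needed about the groups are proved in the appendix. We pass between left and right actions by inversion.

Let $F$ be a free group, $\theta\colon F\to\Gamma$ a surjection, and $\Z\Gamma\to\Lambda$ a ring homomorphism. A word $w\in\ker\theta$ lifts to a loop in the Cayley graph of $\Gamma$, and so defines a class $[w]\in H_1(F;\Lambda)$. We have $[ww']=[w]+[w']$, and $[xwx^{-1}]=\theta(x)[w]$ for $x\in F$.

\begin{lemma}\label{lem:relations}
If $\Z\Gamma\to\Lambda$ is surjective and $H_1(\Gamma;\Lambda)=0$, then every element of $H_1(F;\Lambda)$ has the form $[w]$.
\end{lemma}

\begin{proof}
The group $H_1(\Gamma;\Lambda)$ is the quotient of $H_1(F;\Lambda)$ by the $\Lambda$-span of the classes $[w]$. By the two formulas above and surjectivity, these classes already form a $\Lambda$-submodule.
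\end{proof}

\subsection{Euclidean spaces}

Let $n\geq5$, $\Gamma=\SL_n(\Z)$ and $L_i=H_i(T^n)=\bigwedge^i\Z^n$. We begin with a singular torus fibration over a planar surface. We then kill its homology by attaching infinitely many handles to the base, in the manner of an Eilenberg swindle.

\begin{construction}
Consider Kodaira's cusp family $\{y^2z=x^3+tz^3\}\subset\mathbb CP^2\times\mathbb C$. It is a smooth surface, which projects properly and openly to the $t$-line. Away from $0$ it is a flat torus bundle whose monodromy $a\in\SL_2(\Z)$ has order $6$, so $a-1$ is invertible. The central fiber is homeomorphic to $S^2$, and nearby fibers collapse onto it with degree one.

After multiplying by $T^{n-2}$, the monodromy becomes $\gamma=a\oplus1$. The collapse $L_i\to H_i(S^2\times T^{n-2})$ is surjective with kernel $(\gamma-1)L_i$. Since $a-1$ is invertible, the elementary matrix $e_{13}$ is a commutator of $\gamma$ with an element of $\langle e_{13},e_{23}\rangle$. Hence finitely many conjugates $\gamma_1,\dots,\gamma_s$ of $\gamma$ generate $\Gamma$.

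Take the flat $T^n$-bundle over the complement of $s$ points in $\R^2$ with these monodromies, and fill in the local models. Let $S\subset\R^2$ be the complement of an infinite closed discrete set of regular values, and let $M_1\to S$ be the restriction. The set $S^\circ\subset S$ of regular values has free fundamental group $F$. It is generated by loops $x_1,\dots,x_s$ around the critical values and loops $y_1,y_2,\dots$ around the punctures of $S$. The monodromy $\theta\colon F\to\Gamma$ sends $x_m$ to $\gamma_m$ and $y_j$ to $1$.
\end{construction}

\begin{lemma}\label{lem:M1}
The map $\pi_1M_1\to\pi_1S$ is an isomorphism. For $0\leq i\leq n$ there are exact sequences
\[0\longrightarrow(L_{i+1})_\Gamma\longrightarrow H_{i+1}(M_1)\longrightarrow K_i\longrightarrow0.\]
The first term is $\Z$ for $i=n-1$ and zero otherwise. The group $K_i$ is free abelian of countably infinite rank and is a quotient of $H_1(F;L_i)$. Both $K_0$ and $K_n$ equal $H_1(S)$.
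\end{lemma}

\begin{proof}
Up to homotopy, $M_1$ is obtained from one fiber $T^n$ by attaching the mapping cylinders of the $s$ collapses, and a copy of $S^1\times T^n$ for each $y_j$. By Lemma~\ref{lem:SL}, the coinvariants $(L_i)_\Gamma$ vanish for $0<i<n$. Van Kampen's theorem gives the first claim. We also get
\[H_{i+1}(M_1,T^n)=\bigoplus_{m=1}^s(\gamma_m-1)L_i\ \oplus\ \bigoplus_{j\geq1}L_i,\]
and the boundary map to $L_i$ is the sum of the first $s$ components. Define $K_i$ to be its kernel. The chain group $C_1(F;L_i)$ maps onto the displayed group compatibly with boundaries, so $H_1(F;L_i)$ maps onto $K_i$. The rest follows from the exact sequence of the pair.
\end{proof}

A loop $w\in\ker\theta$ gives a map $S^1\times T^n\to M_1$ by parallel transport. Let $\Phi_i(w)\colon L_i\to K_i$ send $v$ to the image of $[S^1]\times v$. This is additive in $w$.

\begin{lemma}\label{lem:loops}
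Given homomorphisms $\phi_i\colon L_i\to K_i$ for $0<i<n$, there is $w\in\ker\theta$ which is null-homotopic in $S$ and satisfies $\Phi_i(w)=\phi_i$ for all these $i$.
\end{lemma}

\begin{proof}
Put $\Lambda=\prod_{0<i<n}\End(L_i)$. Lift the $\phi_i$ to an element of
\[\prod_{0<i<n}\Hom(L_i,H_1(F;L_i))=H_1(F;\Lambda).\]
By Lemmas~\ref{lem:relations} and~\ref{lem:SL}, this element is $[w']$ for some $w'$. Lemma~\ref{lem:SL} also provides $\sum m_\nu\theta(f_\nu)\in\Z\Gamma$ with image $1\in\Lambda$ and $\sum m_\nu=0$. We may take the $f_\nu$ to be words in $x_1,\dots,x_s$. Then $w=\prod_\nu(f_\nu w'f_\nu^{-1})^{m_\nu}$ has the same class as $w'$, and it is trivial in $\pi_1S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $0<i<n-1$, choose an isomorphism $\bigoplus_{j\geq1}L_i\to K_i$. For $i=n-1$, choose a surjection whose kernel is infinite cyclic, with generator $\kappa=(\kappa_j)$. By Lemma~\ref{lem:loops}, we can multiply $y_j$ by a loop null-homotopic in $S$ to obtain $w_j\in\ker\theta$ such that $\Phi_i(w_j)$ is the $j$-th component of the chosen map, for all $0<i<n$. For $i=0$ and $i=n$ the maps $\Phi_i(w_j)$ also sum to an isomorphism, since $w_j$ is homotopic to $y_j$ in $S$.

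Multiply $M_1\to S$ by $\R\times[0,\infty)$. Represent $w_j$ by an embedded circle in $S^\circ\times(j,j+1)\times\{0\}$, and attach a $2$-handle $D^2\times D^2$ to the base along it. These handles form a locally finite family. Over the attaching region $S^1\times D^2$, parallel transport trivializes the torus bundle. Attach $D^2\times D^2\times T^n$ to the total space by
\[(t,x,\xi)\longmapsto(t,x,\xi+tv_j),\qquad t\in S^1=\R/\Z,\]
with vectors $v_j\in\Z^n$ to be chosen below. Passing to interiors gives a smooth proper open surjection $M\to B$ onto a $4$-manifold, with fibers $T^n$ and $S^2\times T^{n-2}$.

Up to homotopy, $B$ is obtained from a wedge of circles by filling each circle. So $B$ is contractible, and $M$ is simply connected by Lemma~\ref{lem:M1}. Consider the boundary maps
\[\bigoplus_jL_i=H_{i+2}(M,M_1)\longrightarrow H_{i+1}(M_1),\qquad0\leq i\leq n.\]
The twist by $v_j$ changes the image of an element $v$ of the $j$-th summand by the image of $v_j\wedge v\in L_{i+1}$. It does not change the projection to $K_i$. Hence the boundary map is bijective for $i\neq n-1$.

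For $i=n-1$, it sends $\kappa$ to $c+\sum_jv_j\wedge\kappa_j\in L_n=\Z$, where $c$ does not depend on the $v_j$. The vector $\kappa$ is primitive and the pairing $L_1\times L_{n-1}\to\Z$ is perfect. We can therefore choose the $v_j$ so that this integer is $1$. Now all boundary maps are bijective, and $M$ is contractible.

A product of two contractible open smooth manifolds of positive dimension is diffeomorphic to Euclidean space if its dimension is at least five \cite{Sta}. Multiplying $M\to B$ by $\R^{k-4}$ proves the theorem.
\end{proof}

\subsection{Surfaces}

Fix $g\geq4$, and let $L=H_1(\Sigma_g)$ with its intersection form. We construct a $\Sigma_g$-bundle whose total space has the homology of $S^2$, with bounded control over $\R^5$. Its fibers can then be made to shrink to points at infinity, as if they were spheres.

Lemma~\ref{lem:Artin} provides a finitely generated group $\Gamma$, with a homomorphism to the orientation-preserving mapping class group of $\Sigma_g$, such that
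\begin{enumerate}[(a)]
\item $\Z\Gamma$ surjects onto $\Lambda_0=\Z\times\End(L)$;
\item $H_1(\Gamma;\Lambda_0)=0$;
\item some $\mu\in\Gamma$ preserves a Lagrangian summand $L_+\subset L$, and $\mu-1$ is invertible on $L/2$.
\end{enumerate}
Put $A=\Z[\Z^5]$ and $\Lambda=\Lambda_0\otimes A$. We give $\End(L)$ the adjoint involution.

\begin{construction}\label{con:X}
Choose a surjection $\theta\colon F\to\Gamma$ from a free group with basis $x_1,\dots,x_s$. The corresponding wedge of circles has chain complex $\Lambda_0^s\to\Lambda_0$. Its differential has the projective image $0\times\End(L)$, so there is a linear projection $\varpi\colon\Lambda_0^s\to H_1(F;\Lambda_0)$. By Lemma~\ref{lem:relations}, choose $w_m\in\ker\theta$ with $[w_m]=-\varpi(e_m)$, where $e_m$ is the $m$-th basis vector.

The endomorphism $\varphi\colon x_m\mapsto w_mx_m$ satisfies $\theta\varphi=\theta$. It acts on $1$-chains by $1-\varpi$. Thus it is zero on $H_1(F;\Lambda_0)$ and the identity on $H_0(F;\Lambda_0)=\Z$. Let $X_1$ be its mapping torus, and put $X=X_1\times T^4$. There is a map $X\to T^5$, and a surjection $\pi_1X\to\Gamma\times\Z^5$ under which the stable letter has trivial $\Gamma$-component. By the Wang sequence, $X\to T^5$ is a homology equivalence over $A$, while $X$ is acyclic over $\End(L)\otimes A$.
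\end{construction}

\begin{proposition}\label{prop:W}
There are a closed oriented smooth $5$-manifold $W$ and a map $W\to X$ inducing isomorphisms on $\pi_1$ and on $H_*(-;\Lambda)$.
\end{proposition}

\begin{proof}
Choose a loop in $X_1$ with image $(\mu,1)\in\Gamma\times\Z$. Its product with $T^4$ is a map $T^5\to X$, which we make into a normal map using trivial bundles. By Construction~\ref{con:X}, the image of $[T^5]$ gives Poincar\'e duality on $X$ over $\Lambda$. We show that the obstruction of Theorem~\ref{thm:CS} vanishes.

Over the factor $A$, the kernel is contractible. Over $\End(L)\otimes A$, it is a quadratic refinement of the whole symmetric complex of $T^5$. Morita equivalence turns the latter into the $(-1)$-symmetric $A$-complex
\[C=C_*(T^5;L\otimes A),\]
where the first circle acts on $L$ by $\mu$ and the others act trivially. Since $L_+$ is an invariant Lagrangian, the projection $C\to D=C_*(T^5;(L/L_+)\otimes A)$ is a symmetric null-cobordism.

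Quadratic and symmetric structures are related by a long exact sequence whose third terms are the hyperquadratic groups $\widehat Q^*$. These groups take cofiber sequences of complexes to long exact sequences \cite[Sections 1 and 3]{Ran80}. The Tate cohomology of the involution on $A$ is alternately $\F_2$ and $0$, and $A$ acts on it through the augmentation. For a finite free complex $E$, the skeleton filtration therefore gives a spectral sequence converging to $\widehat Q^*(E)$ whose second page consists of copies of $H_*(E\otimes_A\F_2)$.

Both $C\otimes_A\F_2$ and $D\otimes_A\F_2$ are acyclic, because $\mu-1$ is invertible modulo $2$. So the hyperquadratic groups of $C$, of $D$ and of the pair vanish. The symmetric null-cobordism thus lifts to a quadratic one, whose boundary is the given quadratic structure on $C$. Finally, $D$ has Euler characteristic zero. The corresponding $\Lambda$-complex has class zero in $K_0(\Lambda)$, and is therefore equivalent to a finite free complex. Hence the obstruction vanishes in $L^h_5(\Lambda)$.
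\end{proof}

By \cite{EE}, the homomorphism $\pi_1W\to\Gamma$ determines an oriented $\Sigma_g$-bundle $P\to W$. Let $\wt P\to\wt W$ be the induced bundle of $\Z^5$-covers, and let $h\colon\wt W\to\R^5$ lift the map $W\to X\to T^5$. The map $h$ is proper, equivariant and of degree $\pm1$, hence surjective. For $\Omega\subset\R^5$, write $W(\Omega)$ and $P(\Omega)$ for its preimages in $\wt W$ and $\wt P$, and $\Omega^c$ for its open $c$-neighborhood.

\begin{lemma}\label{lem:control}
There is $c>0$ such that the following hold for every nonempty convex $\Omega\subset\R^5$.
\begin{enumerate}[(1)]
\item The inclusion $W(\Omega)\to W(\Omega^c)$ is zero on reduced integral homology and on $H_*(-;L)$.
\item If $x\in\Omega$ maximizes the first coordinate on $\Omega$, then every loop in $P(\Omega)$ is freely homotopic in $P(\Omega^c)$ to a loop in $P(\{x\}^c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
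Triangulate $W$ and $T^5$. An $A$-linear map between finitely generated based free $A$-modules moves supports a bounded distance in $\R^5$. By Proposition~\ref{prop:W}, $C_*(\wt W;L)$ has an $A$-linear contraction. Likewise $C_*(\wt W)$ is $A$-linearly chain equivalent to $C_*(\R^5)$, compatibly with augmentations. As convex sets are acyclic, this gives (1).

The $\Z^5$-cover of $X$ is the product of $\R^4$ with a mapping telescope, on which there is a semiflow increasing the first coordinate. In this cover, the straight-line contraction of $\Omega$ to $x$ therefore lifts to the preimage of $\Omega$. This moves any loop over $\Omega$ to a loop over $x$. Cellular approximation places this homotopy in the $2$-skeleton, with bounded error.

Since $W\to X$ is an isomorphism on $\pi_1$, there is a map from the $2$-skeleton of $X$ to $W$ which is left inverse to it, up to homotopy, on the $1$-skeleton of $W$. The equivariant lifts of this map and homotopy again have bounded error. This proves (2) for $\wt W$, and homotopy lifting proves it for $\wt P$.
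\end{proof}

Compactify $\R^5$ radially by $S^4$, and let $Z\subset S^4$ be the open hemisphere on which the first coordinate is positive. As in the torus trick, we attach these points to $\wt P$. Put $Q=\wt P\cup Z$, where basic neighborhoods of $z\in Z$ are the preimages of its neighborhoods in $\R^5\cup Z$. This space is connected, locally compact, separable and metrizable, and $\wt P$ is open and dense in it. It has dimension $7$ by the countable sum theorem.

\begin{proposition}\label{prop:Q}
The space $Q\times\R^2$ is a manifold.
\end{proposition}

\begin{proof}
We check the conditions of Theorem~\ref{thm:recognition} at a point $z\in Z$. Consider the convex sets
\[\Omega_\nu=\{x:\langle x,z\rangle>R_\nu,\ \angle(x,z)<\epsilon_\nu\}.\]
Here the $\epsilon_\nu$ are small and decrease to $0$, and the $R_\nu$ grow so quickly that $\Omega_{\nu+1}^c\subset\Omega_\nu$. Let $Z_\nu\subset Z$ be the open disc of radius $\epsilon_\nu$ about $z$. The sets $Q_\nu=P(\Omega_\nu)\cup Z_\nu$ form a neighborhood basis at $z$.

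By Lemma~\ref{lem:control}(1) and the Serre spectral sequence, the tower $H_j(P(\Omega_\nu))$ is pro-isomorphic to $\Z$ for $j=0,2$ and is pro-zero otherwise. The generator in degree $2$ is the class of a fiber. By duality, $H_c^*(P(\Omega_\nu))$ is pro-isomorphic to $\Z$ in degrees $5$ and $7$, and to zero in the others. The boundary map
\[\Z=H^4_c(Z_\nu)\longrightarrow H^5_c(P(\Omega_\nu))\]
is the isomorphism $H^4_c(Z_\nu)\cong H^5_c(\Omega_\nu)$ followed by pullback. It sends a generator to the dual of a sum of fibers of total multiplicity $\deg h=\pm1$, so it is a pro-isomorphism. The localization sequence now shows that $H^*_c(Q_\nu)$ is pro-isomorphic to $\Z$ in degree $7$.

Next, take a loop in $P(\Omega_{\nu+2})$. Put $x_m=(t+md)z$ for $m\geq0$. Choose $t$ so large that $x_0$ lies in $\Omega_{\nu+2}$ and has larger first coordinate than the image of the loop. Choose $d$ so that the first coordinate of $dz$ exceeds $c$. Applying Lemma~\ref{lem:control}(2) to convex hulls, we move the loop into $P(\{x_0\}^c)$, then into $P(\{x_1\}^c)$, and so on. Each homotopy after the first stays within $2c$ of a segment $[x_m,x_{m+1}]$. All of them lie in $P(\Omega_\nu)$, and they converge to $z$. Hence the loop is null-homotopic in $Q_\nu$.

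Thus small loops in $\wt P$ bound small discs in $Q$. Also, by Lemma~\ref{lem:control}(1), nearby points of $\wt P$ are joined by small paths in $\wt P$. Both statements hold uniformly over compact subsets of $Q$. Since $\wt P$ is dense, $Q$ is locally path connected, and any loop in $Q$ is a uniform limit of loops $\alpha_m$ in $\wt P$. Joining $\alpha_m$ to $\alpha_{m+1}$ by short paths at the points of a fine subdivision produces small loops in $\wt P$. Filling these in gives homotopies $\alpha_m\simeq\alpha_{m+1}$ whose tracks have diameters tending to zero. Their concatenation is a small homotopy from a loop in $\wt P$ to the given loop. So $Q$ is locally $1$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:Q}, $M=Q\times\Sigma_g$ is a connected $9$-manifold. Topologize $\wt W\cup Z$ in the same way as $Q$. Let $B$ be obtained from $(\wt W\cup Z)\times\Sigma_g$ by collapsing each $\{z\}\times\Sigma_g$, $z\in Z$, to a point. This is an adjunction along a proper map on a closed subset, so $B$ is locally compact and metrizable. It is finite-dimensional by the countable sum theorem.

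The natural surjection $p\colon M\to B$ is proper. Its fibers are the sets $\{z\}\times\Sigma_g$ and the fibers of the bundle $\wt P\times\Sigma_g\to\wt W\times\Sigma_g$. The second projection $M\to\Sigma_g$ is a homeomorphism on fibers of the first kind and constant on those of the second. By Remark~\ref{rmk:fail}, $p$ is not an approximate fibration. The same holds for its product with $\R^{k-7}$.
\end{proof}

\appendix
\section{Two monodromy groups}

Here we prove the algebraic statements used in the last section. For a finitely generated group acting on a lattice $J$, the group $H_1$ with coefficients in $J$ is finitely generated. It therefore vanishes if $H^1$ vanishes with coefficients in $J^*/\ell$ for every prime $\ell$.

\begin{lemma}\label{lem:SL}
Let $n\geq5$, $\Gamma=\SL_n(\Z)$ and $L_i=\bigwedge^i\Z^n$. Then $\Z\Gamma\to\prod_{i=0}^{n-1}\End(L_i)$ is surjective, and $H_1(\Gamma;L_i)=0$ for $0<i<n$.
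\end{lemma}

\begin{proof}
For each prime $\ell$, the $\SL_n(\F_\ell)$-modules $L_i/\ell$ with $0\leq i<n$ are absolutely irreducible and pairwise non-isomorphic \cite{Ste}. By the density theorem the map is surjective modulo every prime, hence surjective.

Let $J=L_i/\ell$ with $0<i<n$. For $n\geq5$ one has $H^1(\SL_n(\F_\ell);J)=0$ \cite{JP,Bel}. By inflation and restriction, it remains to show that every equivariant homomorphism $\phi\colon\Gamma(\ell)\to J$ from the principal congruence subgroup is zero. This subgroup is normally generated by $e_{13}^\ell$ \cite{Men}. The identities $e_{13}^\ell=[e_{12},e_{23}^\ell]=[e_{12}^\ell,e_{23}]$ give
\[\phi(e_{13}^\ell)\in(e_{12}-1)J\cap(e_{23}-1)J.\]
The first subspace is spanned by basic wedges which omit the index $2$, and the second by basic wedges which contain it. So the intersection is zero.
\end{proof}

For $g\geq4$, consider the tree with a central vertex from which emanate one arm of length $1$, one of length $4$, and $g-3$ of length $2$. It has $2g$ vertices, contains $E_6$, and has a perfect matching. The graph joining its non-adjacent vertices is connected. Plumbing annuli along the tree and capping off gives $\Sigma_g$. The core curves $c_i$ form a basis of $L=H_1(\Sigma_g)$, since their intersection matrix has Pfaffian $\pm1$.

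Let $\Art$ be the Artin group of the tree. Its generators $\sigma_i$ satisfy the braid relation for adjacent vertices and commute otherwise. Dehn twists define a homomorphism from $\Art$ to the mapping class group, under which $\sigma_i$ acts on $L$ by $1+n_i$, where $n_i(x)=\langle x,c_i\rangle c_i$. Let $\Gamma$ be the kernel of $\Art\to\Z$, $\sigma_i\mapsto1$. This is the commutator subgroup, as the $\sigma_i$ are conjugate.

\begin{lemma}\label{lem:Artin}
The group $\Gamma$ is finitely generated and has the following properties.
\begin{enumerate}[(a)]
\item $\Z\Gamma\to\Z\times\End(L)$ is surjective.
\item $H_1(\Gamma;\Z)=H_1(\Gamma;L)=0$.
\item Some $\mu\in\Gamma$ preserves a Lagrangian summand of $L$, and $\mu-1$ is invertible on $L/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutation relations alone define a right-angled Artin group on a connected graph. The kernel of its degree map is finitely generated \cite{BB} and surjects onto $\Gamma$.

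(a) For non-adjacent $i,j$, the element $\sigma_i\sigma_j^{-1}-1$ maps to $(0,n_i-n_j)$. By connectedness, the image contains $(0,n_i-n_j)$ for all $i,j$. Take adjacent $i,j$ and a third vertex $m$ adjacent to neither. Then
\[(n_i-n_m)(n_j-n_m)(n_i-n_m)=n_in_jn_i=-n_i.\]
So the image contains every $(0,n_i)$. Products along paths in the tree give all operators $\pm\langle-,c_j\rangle c_i$, and these span $\End(L)$.

(b) Let $K$ be an algebraically closed field, and let $J$ be $K$ or $L\otimes K$. If the finite-dimensional space $H^1(\Gamma;J)$ is nonzero, it contains an eigenvector for $\Art/\Gamma=\Z$. After twisting $J$ by a suitable character $\sigma_i\mapsto\lambda$, this class is invariant, and so it extends to $\Art$. It suffices to show that every cocycle $u$ on $\Art$ with values in the twisted module is a coboundary on $\Gamma$.

If $\lambda\neq1$, each $\sigma_i$ has a unique fixed point in the affine action defined by $u$. Commuting generators have the same fixed point, so all of them do, and $u$ is a coboundary. If $\lambda=1$ and $J=K$, then $u$ is a homomorphism and vanishes on $\Gamma$.

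Finally let $\lambda=1$ and $J=L\otimes K$, and put $u_i=u(\sigma_i)$. For distinct non-adjacent $i,j$, commutation gives $n_iu_j=n_ju_i$, whence $\langle u_i,c_j\rangle=0$. Set $a_i=\langle u_i,c_i\rangle$, and $b_{ij}=\langle u_i,c_j\rangle\langle c_i,c_j\rangle$ for adjacent $i,j$. The braid relation reads
\[u_i+(a_i-b_{ij})c_i=u_j+(a_j-b_{ji})c_j.\]
Pairing with $c_i$ gives $a_i=\pm a_j$. Pairing with $c_m$, for another neighbor $m$ of $i$, gives $b_{im}=b_{ij}-a_i$. Applied to three neighbors of the central vertex, this forces $a_i=0$ there, and hence everywhere. So $b_{ij}=b_i$ is independent of $j$, and $u_i=b_ic_i$ by nondegeneracy. Now $u$ is the coboundary of the vector $v$ with $\langle v,c_i\rangle=b_i$ for all $i$.

(c) Let $q$ be the quadratic refinement of the intersection form on $L/2$ with $q(c_i)=1$ for all $i$. The lattice is unimodular and its diagram contains $E_6$. By Janssen's theorem, the image of $\Art$ in $\mathrm{Sp}(L)$ is therefore the full stabilizer of $q$; see \cite{Jan,Bea}.

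We compute the Arf invariant. Write $v$ for the central vertex, $w$ for the arm of length $1$, $(d_1,\dots,d_4)$ for the long arm, and $(d,d')$ for an arm of length $2$, listed from the center. Then $L/2$ is the orthogonal sum of the planes with bases
\[(v,w),\qquad(d_3,d_4),\qquad(d_1+w,\ d_2+d_4),\qquad(d+w,\ d'),\]
with one plane of the last kind for each arm of length $2$. The first two have Arf invariant $1$ and the others $0$. So $q$ has Arf invariant $0$, and $L$ has a symplectic basis on which $q$ vanishes.

In this basis the matrices $\mathrm{diag}(S,(S^{T})^{-1})$, for $S\in\SL_g(\Z)$, preserve $q$. They form a perfect group, so they lie in the image of $\Gamma$. Choose $S$ whose reduction modulo $2$ has irreducible characteristic polynomial, and let $\mu$ be a preimage of the corresponding matrix.
\end{proof}

\end{document}
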